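\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The support problem for Hilbert class polynomials]{A short solution of the support problem for Hilbert class polynomials}
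\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $j$ and $j'$ be $S$-integers in a number field and let $H_D$ be the Hilbert class polynomial of discriminant $D$. Campagna and Dill proved that if, for all but finitely many $D$, each prime factor of $H_D(j)$ divides $H_D(j')$, then $j$ and $j'$ are equal or are conjugate singular moduli. We give a short proof, which carries the Frobenius endomorphism from one reduced elliptic curve to the other. It needs neither Zarhin's theorem on endomorphism rings of reductions, nor the theorem of Khare--Larsen, nor isogeny volcanoes. The same device shows that in fact $j=j'$ always, which answers a question of Campagna and Dill.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the following theorem of Campagna and Dill. In it, $\DD$ is the set of discriminants of imaginary quadratic orders. The \emph{Hilbert class polynomial} $H_D(T)\in\Z[T]$ is the monic irreducible polynomial whose zeroes are the \emph{singular moduli} of discriminant $D$, that is, the $j$-invariants of the complex elliptic curves whose endomorphism ring is the order of discriminant $D$.

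\begin{thm}[Theorems 1.7 and 5.4 in \cite{CD}]\label{thm:CD}
Let $K$ be a number field, $S$ a finite set of maximal ideals of $\cO_K$, and $j,j'\in\cO_{K,S}$. Assume that for some $D_0\in\N$ the implication
\[
\fp\mid H_D(j)\ \Longrightarrow\ \fp\mid H_D(j')
\]
holds for all maximal ideals $\fp\subseteq\cO_{K,S}$ and all $D\in\DD$ with $|D|>D_0$. Then $j=j'$, or $H_\Delta(j)=H_\Delta(j')=0$ for some $\Delta\in\DD$.
\end{thm}

This solves the \emph{modular support problem} over number fields. Its model is a question of Erd\H{o}s on the polynomials $T^n-1$, which Corrales-Rodrig\'a\~nez and Schoof \cite{CS} settled over all number fields.

The proof in \cite{CD} has two stages. First, elliptic curves $E$ and $E'$ with invariants $j$ and $j'$ are shown to be geometrically isogenous. This uses a congruence for $H_{Dp^{2n}}$, obtained from the ramification of ring class fields, and a theorem of Khare and Larsen \cite{KL}, which combines Faltings's work with results of Serre on Frobenius tori and of Pink on minuscule weights. Second, if $E$ has no complex multiplication, a theorem of Zarhin \cite{Zarhin} and the density of ordinary primes provide reductions whose endomorphism rings have prescribed completions. At these reductions, a proposition modelled on isogeny volcanoes excludes a cyclic isogeny of degree greater than $1$. Curves with complex multiplication get a separate treatment through Deuring's reduction theorem.

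In Section \ref{sec:support}, we replace these steps by one observation. Suppose that the $n$-torsion of a reduction of $E$ is rational over $\Fp$, so that the Frobenius endomorphism has the form $1+n\beta$. The support hypothesis yields a counterpart $\beta'$ of $\beta$ on the reduction of $E'$, and $1+n\beta'$ is inseparable of degree $p$. Up to an automorphism, it is therefore the Frobenius endomorphism of the second curve. This lets us compare the point counts and the division fields of $E$ and $E'$ at the same time. We never have to determine an endomorphism ring or to tell ordinary primes from supersingular ones.

The proof is short, but not elementary. Apart from basic facts on elliptic curves, it uses Deuring's lifting theorem, Chebotarev's density theorem, Faltings's isogeny theorem, and Serre's $\ell$-adic open image theorem. All four also underlie the original proof, the last two by way of \cite{KL} and \cite{Zarhin}.

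Campagna and Dill leave open whether the second alternative in Theorem \ref{thm:CD} can be dropped. In Section \ref{sec:CM}, which is not needed for the proof of Theorem \ref{thm:CD}, we show that it can, by using the same observation with $\sqrt{\Delta}$ in place of $n$.

\begin{thm}\label{thm:strong}
Under the hypotheses of Theorem \ref{thm:CD}, we have $j=j'$.
\end{thm}

Several ingredients come from earlier work. The use of Deuring's lifting theorem to exploit the hypothesis is taken from \cite{CD}, and Lemma \ref{lem:zeroes}, which we reprove, is the easy part of \cite[Proposition 2.3]{CD}. Turning a support condition into an inclusion of Galois extensions is the method of \cite{CS}; Hall and Perucca \cite{HP} apply it to the division fields of two elliptic curves. The link between the endomorphism ring of a reduction and splitting in division fields is well known, see Duke and T\'oth \cite{DT}. Adjoining the torsion points of an odd prime order to obtain equal Frobenius traces is a standard device, which Campagna and Dill use over function fields in \cite[Proposition 4.1]{CD2}. We also claim no novelty for the principle that torsion fields determine a curve without complex multiplication; see Kim and Yu \cite[Theorem 1.7]{KY} for a recent result of this kind. Finally, Section \ref{sec:CM} was suggested by the work of Chevyrev and Galbraith \cite{CG}, who single out supersingular invariants by means of Hilbert class polynomials (see also \cite{XZDQ}). None of the results of these papers is assumed below.

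\section{Preliminaries and Notation}

Number fields are subfields of $\Qbar\subseteq\CC$. A \emph{prime of $\Qbar$} is a maximal ideal $\fP$ of the ring of all algebraic integers. Its residue field is written $\Fpbar$, and a tilde denotes reduction modulo $\fP$. Endomorphisms and kernels are always taken over an algebraic closure of the base field.

\subsection{Endomorphisms in positive characteristic}

Let $A$ be an elliptic curve over $\Fpbar$. We need the following facts from \cite{AEC}.

\begin{enumerate}
\item[(E1)] The degree is a multiplicative, positive definite quadratic form on $\End(A)$ (III.6.3). In particular, $|\alpha|:=\sqrt{\deg\alpha}$ obeys the triangle inequality.
\item[(E2)] The action on invariant differentials is a ring homomorphism $d\colon\End(A)\to\Fpbar$. An endomorphism $\alpha\neq0$ is inseparable if and only if $d(\alpha)=0$ (III.5.6). In that case, $\alpha$ factors through the Frobenius isogeny $A\to A^{(p)}$, which has degree $p$ (II.2.11, II.2.12).
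\item[(E3)] If $\delta\in\End(A)$ is separable, then $\#\ker\delta=\deg\delta$, and every endomorphism that kills $\ker\delta$ has the form $\beta\delta$ with $\beta\in\End(A)$ (III.4.10, III.4.11).
\end{enumerate}

If $A$ is defined over $\Fp$ and $\pi$ is its Frobenius endomorphism, it follows that the group $A(\Fp)=\ker(\pi-1)$ has order $\deg(\pi-1)$.

\subsection{Reduction and lifting}\label{subsec:reduction}

Let $E$ be an elliptic curve over a number field $K$ with good reduction at $\fp$, and let $\fP$ lie above $\fp$. Reduction modulo $\fP$ gives a degree-preserving ring homomorphism $\End(E)\to\End(\wt E)$ \cite[II.4.4]{ATAEC}. For $p\nmid n$, it also gives an isomorphism $E[n]\to\wt E[n]$ \cite[VII.3.1]{AEC}, which is equivariant for the decomposition group. Thus $\fp$ splits completely in $K(E[n])$ exactly when all points of $\wt E[n]$ are rational over the residue field of $\fp$.

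As $H_D$ is monic, each of its zeroes in $\Fpbar$ is the reduction of a zero in $\Qbar$. An elliptic curve $A$ over $\Fpbar$ therefore satisfies $H_D(j(A))=0$ if and only if it is the reduction of a curve whose endomorphism ring is the order of discriminant $D$.

\begin{thm}[Deuring, {\cite[Chapter 13, Theorem 14]{Lang}}]\label{thm:Deuring}
If $A$ is an elliptic curve over $\Fpbar$ and $\beta\in\End(A)\setminus\Z$, then the pair $(A,\beta)$ is isomorphic to the reduction of a pair consisting of an elliptic curve over $\Qbar$ and one of its endomorphisms.
\end{thm}

The next lemma will dispose of the bound $D_0$.

\begin{lem}\label{lem:zeroes}
For every $D\in\DD$ and every prime $p$, the polynomials $H_D$ and $H_{Dp^2}$ have the same set of zeroes in $\Fpbar$.
\end{lem}

\begin{proof}
If $\cO$ is the order of discriminant $D$, then $\Z+p\cO$ has discriminant $Dp^2$ and index $p$ in $\cO$. The $j$-invariants of these two lattices give a solution of
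\[
H_D(x)=H_{Dp^2}(y)=\Phi_p(x,y)=0,
\]
where $\Phi_p$ is the $p$-th modular polynomial. By Galois conjugation, every zero $x$ of $H_D$ and every zero $y$ of $H_{Dp^2}$ is part of such a solution. Kronecker's congruence $\Phi_p(X,Y)\equiv(X^p-Y)(X-Y^p)\bmod p$ \cite[Theorem 11.18]{Cox} gives $\wt y=\wt x^{\,p}$ or $\wt x=\wt y^{\,p}$. This suffices, since a polynomial over $\Fp$ vanishes at $z$ if and only if it vanishes at $z^p$.
\end{proof}

\subsection{Tate modules}

Let $E$ and $E'$ be elliptic curves over a number field $K$, and write $T_\ell$ for the $\ell$-adic Tate module.

\begin{thm}[Faltings, {\cite[\S5, Korollar 2]{Faltings}}]\label{thm:Faltings}
If the reductions of $E$ and $E'$ have equally many points over the residue field for all primes of $K$ in a set of density $1$, then $E$ and $E'$ are isogenous over $K$.
\end{thm}

Faltings's hypothesis concerns all but finitely many primes. Density $1$ amounts to the same, because by Chebotarev's theorem it forces the characters of $T_\ell E$ and $T_\ell E'$ to coincide.

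\begin{thm}[Serre, {\cite[Chapter IV, \S2.2]{Serre}}]\label{thm:Serre}
If $\End(E)=\Z$ and $\ell$ is a prime, then the image of $\Gal(\Qbar/K)$ in $\Aut(T_\ell E)$ is open. In other words, it contains $1+\ell^r\End_{\Z_\ell}(T_\ell E)$ for some $r\geq1$.
\end{thm}

\section{The modular support problem}\label{sec:support}

We first make precise the observation from the introduction. For Theorem \ref{thm:CD}, only the case where $\delta=\delta'$ is an integer prime to $p$ is required.

\begin{prop}\label{prop:transfer}
Let $p>25$ be a prime. Let $A_{/\Fp}$ and $A'_{/\Fpbar}$ be elliptic curves such that every $H_D$ that vanishes at $j(A)$ also vanishes at $j(A')$. Let $\delta\in\End(A)$ and $\delta'\in\End(A')$ satisfy
\[
\deg\delta=\deg\delta',\qquad d(\delta)=d(\delta')\neq0,\qquad\ker\delta\subseteq A(\Fp).
\]
Then $A'$ has an inseparable endomorphism $\psi$ of degree $p$ that fixes $\ker\delta'$ pointwise and satisfies $\deg(\psi-1)=\#A(\Fp)$.
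\end{prop}

\begin{proof}
By (E3), the Frobenius endomorphism of $A$ can be written as $\pi=1+\beta\delta$. We claim that there is $\beta'\in\End(A')$ with
\[
\deg\beta'=\deg\beta\qquad\text{and}\qquad d(\beta')=d(\beta).
\]
If $\beta\in\Z$, take $\beta'=\beta$. Otherwise, Theorem \ref{thm:Deuring} shows that $A$ is the reduction of a curve with complex multiplication by an order $\cO=\Z[w]$ of some discriminant $D$, in such a way that $\beta=\iota(b)$ for some $b\in\cO$, where $\iota\colon\cO\to\End(A)$ is the reduction map. Then $H_D$ vanishes at $j(A)$ and hence at $j(A')$. So there is also a reduction map $\iota'\colon\cO\to\End(A')$. Both maps turn the norm into the degree. Now $d(\iota(w))$ is a root of the minimal polynomial of $w$, whose roots in $\Fpbar$ are $d(\iota'(w))$ and $d(\iota'(\overline w))$. After precomposing $\iota'$ with conjugation if necessary, we thus have $d\circ\iota=d\circ\iota'$, and $\beta'=\iota'(b)$ proves the claim.

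Set $\psi=1+\beta'\delta'$. It fixes $\ker\delta'$ pointwise, and
\[
d(\psi)=d(\pi)=0,\qquad\deg(\psi-1)=\deg(\pi-1)=\#A(\Fp).
\]
By the triangle inequality, $|\psi|$ differs from $|\pi|=\sqrt p$ by at most $2<\frac25\sqrt p$, so $0<\deg\psi<2p$. By (E2), $\psi$ is inseparable and $p$ divides its degree. Hence $\deg\psi=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CD}]
Let $\fP$ be a prime of $\Qbar$ not lying above $S$. By Lemma \ref{lem:zeroes}, we can replace any $D$ by a discriminant $Dp^{2m}$ of absolute value greater than $D_0$ without changing the zeroes of $H_D$ in $\Fpbar$. The hypothesis therefore gives
\begin{equation}\label{eq:support}
H_D(j)\equiv0\bmod\fP\ \Longrightarrow\ H_D(j')\equiv0\bmod\fP\qquad\text{for all }D\in\DD.
\end{equation}
From now on we use only \eqref{eq:support}, so we are free to enlarge $K$.

\medskip
\textbf{Case 1:} $H_\Delta(j)=0$ for some $\Delta\in\DD$.

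By \eqref{eq:support}, infinitely many primes of $K$ divide $H_\Delta(j')$. Thus $H_\Delta(j')=0$.

\medskip
\textbf{Case 2:} $j$ is not a singular modulus.

Choose elliptic curves $E$ and $E'$ over $K$ with invariants $j$ and $j'$, and enlarge $K$ so that all points of $E[3]$ and $E'[3]$ are $K$-rational. Let $\mathcal P$ be the set of primes of $K$, not above $S$, at which both curves have good reduction and whose residue field is a prime field $\Fp$ with $p>25$. This set has density $1$.

Let $n\in\N$ be a multiple of $3$ and suppose that $\fp\in\mathcal P$ does not divide $n$ and splits completely in $K(E[n])$. Then $\wt E[n]\subseteq\wt E(\Fp)$, and Proposition \ref{prop:transfer} applies to $\wt E$ and $\wt E'$ with $\delta=\delta'=n$. By (E2), the resulting endomorphism is $\psi=u\pi'$, where $\pi'$ is the Frobenius endomorphism of $\wt E'$ and $u$ is an automorphism. Both $\psi$ and $\pi'$ fix $\wt E'[3]$ pointwise, so $u-1=3\gamma$ for some endomorphism $\gamma$. As $3|\gamma|=|u-1|\leq2$, we get $\gamma=0$ and $\psi=\pi'$. The proposition now says that
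\begin{equation}\label{eq:compare}
\#\wt E'(\Fp)=\#\wt E(\Fp)\qquad\text{and}\qquad\wt E'[n]\subseteq\wt E'(\Fp).
\end{equation}

For $n=3$, every $\fp\in\mathcal P$ qualifies. By the first half of \eqref{eq:compare} and Theorem \ref{thm:Faltings}, there is a $K$-isogeny $\varphi\colon E\to E'$, which we choose of minimal degree. By the second half, the same primes split completely in $K(E[n])$ and in $K(E[n],E'[n])$, up to a set of density $0$. These two Galois extensions of $K$ then have the same degree by Chebotarev's theorem, so
\begin{equation}\label{eq:fields}
K(E'[n])\subseteq K(E[n])\qquad\text{whenever }3\mid n.
\end{equation}

Let $\ell$ be any prime and take $r$ as in Theorem \ref{thm:Serre}. Given $X\in\End_{\Z_\ell}(T_\ell E)$, choose $\sigma\in\Gal(\Qbar/K)$ that acts on $T_\ell E$ as $1+\ell^rX$. Then $\sigma$ acts trivially on $E[3]$ and on $E[\ell^r]$. By \eqref{eq:fields} with $n=\operatorname{lcm}(3,\ell^r)$, it acts trivially on $E'[\ell^r]$, so it acts on $T_\ell E'$ as $1+\ell^rX'$ for some $X'\in\End_{\Z_\ell}(T_\ell E')$. Since $\varphi$ commutes with $\sigma$, we obtain
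\[
\varphi X=X'\varphi.
\]
Reducing modulo $\ell$ and varying $X$, we see that $\ker\varphi\cap E[\ell]$ is stable under every linear map $E[\ell]\to E[\ell]$. It is therefore $0$ or $E[\ell]$. In the latter case, $\varphi/\ell$ would be a $K$-isogeny of smaller degree. So $\ker\varphi$ has no point of prime order, $\varphi$ is an isomorphism, and $j=j'$.
\end{proof}

\section{Conjugate singular moduli}\label{sec:CM}

To separate the zeroes of a single $H_\Delta$, we apply Proposition \ref{prop:transfer} at a prime whose Frobenius element is complex conjugation. The following lemma explains why this helps: complex conjugation recognizes the trivial ideal class.

\begin{lem}\label{lem:real}
Let $\cO\subseteq\CC$ be the order of discriminant $\Delta\in\DD$.
\begin{enumerate}
\item Complex conjugation acts trivially on $\cO/\sqrt\Delta\,\cO$.
\item Let $M\subseteq\CC$ be a lattice with $\cO M\subseteq M$ and $\overline M=M$. If complex conjugation acts on $M/\sqrt\Delta\,M$ as $1$ or as $-1$, then $M$ is homothetic to $\cO$.
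\end{enumerate}
\end{lem}

\begin{proof}
We have $\cO=\Z+\Z w$ with $w=(\Delta+\sqrt\Delta)/2$, and $w-\overline w=\sqrt\Delta$. This gives (1).

In (2), passing from $M$ to $iM$ changes the sign, so we may suppose that conjugation acts as $1$. The discrete group $M\cap\R$ contains $z+\overline z$ for all $z\in M$ and is thus non-zero. After scaling by a real number, $M\cap\R=\Z$, and then $\cO\subseteq M$. For $z\in M$, the number $m=(z-\overline z)/\sqrt\Delta$ lies in $M\cap\R=\Z$. Hence $z-mw$ lies in $M$ and is real, so it is an integer. Thus $z\in\cO$ and $M=\cO$.
\end{proof}

For a lattice $\Lambda\subseteq\CC$, let $E_\Lambda$ be the curve $y^2=4x^3-g_2(\Lambda)x-g_3(\Lambda)$. Recall that its coefficients are real if and only if $\overline\Lambda=\Lambda$, and that the Weierstrass parametrization $\CC/\Lambda\to E_\Lambda(\CC)$ then commutes with complex conjugation.

\begin{proof}[Proof of Theorem \ref{thm:strong}]
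By Theorem \ref{thm:CD}, we may assume that $H_\Delta(j)=H_\Delta(j')=0$. If $H_\Delta$ is linear, there is nothing to prove, so we may also assume that $j,j'\notin\{0,1728\}$. Implication \eqref{eq:support} holds for all $\fP$ of large residue characteristic, and this remains true if we apply an automorphism of $\Qbar$ to $(j,j')$. We can therefore suppose that $j$ is the invariant of the lattice $\cO$, the order of discriminant $\Delta$.

Let $E=E_\Lambda$ with $\Lambda=t\sqrt\Delta\,\cO$, where the real number $t>0$ is chosen so that $g_2(\Lambda)=\pm1$. This curve has invariant $j$ and real algebraic coefficients. Let $E'=E_{\Lambda'}$ be the curve with $g_2(\Lambda')=g_3(\Lambda')=27j'/(j'-1728)$, which has invariant $j'$. Multiplication by $\sqrt\Delta$ induces endomorphisms $\delta$ of $E$ and $\delta'$ of $E'$, both of degree $|\Delta|$ and with square $\Delta$. By Lemma \ref{lem:real}~(1), all points of $\ker\delta$ are real.

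Let $L$ be a finite Galois extension of $\Q$ that contains the coefficients of $E$ and $E'$ and the coordinates of the points of $\ker\delta$ and $\ker\delta'$. By Chebotarev's theorem, there are primes $\fP$ of arbitrarily large residue characteristic $p$ such that
\begin{equation}\label{eq:conj}
z^p\equiv\overline z\bmod\fP\qquad\text{for all $\fP$-integral }z\in L.
\end{equation}
Take $p>\max\{25,|\Delta|\}$ so large that \eqref{eq:support} holds at $\fP$, that both Weierstrass equations have good reduction at $\fP$, and that the non-zero numbers among $j'$, $j'-1728$, and $j'-\overline{j'}$ are units at $\fP$.

Reduction is injective on $|\Delta|$-torsion and preserves degrees. It thus maps $\ker\delta$ and $\ker\delta'$ bijectively onto $\ker\wt\delta$ and $\ker\wt\delta'$. By \eqref{eq:conj}, the curve $\wt E$ is defined over $\Fp$ and $\ker\wt\delta\subseteq\wt E(\Fp)$. Moreover, $d(\wt\delta)^2=d(\wt\delta')^2=\Delta\neq0$ in $\Fpbar$. So Proposition \ref{prop:transfer} applies to $\wt\delta$ and one of $\pm\wt\delta'$. Together with (E2), it yields an isomorphism $u\colon(\wt E')^{(p)}\to\wt E'$ such that $u\circ F$ fixes $\ker\wt\delta'$ pointwise, where $F\colon\wt E'\to(\wt E')^{(p)}$ is the Frobenius isogeny.

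The existence of $u$ shows that $j'\equiv(j')^p\equiv\overline{j'}\bmod\fP$, so $j'$ is real by our choice of $p$. Consequently, $E'$ has real coefficients and $\wt E'$ is defined over $\Fp$. Then $u$ is an automorphism of $\wt E'$, and $u=\pm1$ because $j(\wt E')\neq0,1728$ \cite[III.10.1]{AEC}. For $P\in\ker\delta'$, the point $\overline P$ reduces to $F(\wt P)=u\wt P$ by \eqref{eq:conj}. Injectivity of reduction on $|\Delta|$-torsion gives $\overline P=uP$. In other words, the lattice $M=(\sqrt\Delta)^{-1}\Lambda'$ satisfies the hypotheses of Lemma \ref{lem:real}~(2). Hence $\Lambda'$ is homothetic to $\cO$, and $j'=j$.
\end{proof}

\begin{example}
By \cite[Theorem 5.6]{CD}, the two zeroes $j,j'$ of $H_{-15}$ satisfy the implication in Theorem \ref{thm:CD} for every $D\equiv1\bmod8$. They are separated by the prime $29$, since
\begin{align*}
H_{-15}(T)&=T^2+191025\,T-121287375\equiv(T-2)(T-25)\bmod29,\\
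H_{-8}(T)&=T-8000\equiv T-25\bmod29.
\end{align*}
By Lemma \ref{lem:zeroes}, one of the two primes of $\Q(j)=\Q(\sqrt5)$ above $29$ divides $H_D(j)$ but not $H_D(j')$ for all $D=-8\cdot29^{2m}$ with $m\geq0$.
\end{example}

\end{document}
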